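\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theo}{Theorem}
\newtheorem*{theoA}{Theorem 1.4}
\newtheorem*{theoB}{Theorem 2.5}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
\title{Joints and partial shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A joint in $K^d$ is a point lying on $d$ given lines with linearly independent directions.
We prove that, in characteristic zero, $m$ joints require at least $\frac{(3d+2)m}{6}-\frac{m^2}{3(d+1)}$ lines.
This improves the bound of Chao and Yu for all $d+1<m<\binom{d+2}{2}$, and it is attained by direct sums of root systems of type $A$.
Chao and Yu suspected that the joints problem has the same answer as the partial shadow problem of Bollob\'as and Eccles.
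We show that the answers differ in every dimension $d\geq 3$, infinitely often when $d\geq 4$, and by a constant factor when $d$ is large.
\end{abstract}

\section*{Introduction}
Throughout, $K$ is an infinite field and $d\geq 2$.
A \textit{joint} of a finite set of lines in $K^d$ is a point which lies on $d$ of the lines whose directions are linearly independent.
We write $L_d(m)$ for the least number of lines in $K^d$ having at least $m$ joints.

The joints problem asks for $L_d(m)$.
Its order of growth in $m$ was found by Guth and Katz \cite{GK} for $\mathbb{R}^3$, and by Kaplan, Sharir and Shustin \cite{KSS} and Quilodr\'an \cite{Q} for $\mathbb{R}^d$.
Yu and Zhao \cite{YZ} found the leading constant.
We recall the sharp form.

\begin{theo}[Chao and Yu \cite{CY}]
If $m=\binom{x}{d}$ with $x\geq d$ real, then
\begin{equation}\label{cy}
L_d(m)\geq\binom{x}{d-1}.
\end{equation}
\end{theo}

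When $x$ is an integer, equality is attained by the lines cut out by $x$ hyperplanes in general position.
For the remaining values of $m$, the expected answer comes from a problem on finite sets.

A \textit{$d$-system} is a pair $(\A,\B)$, where $\A$ is a finite family of $r$-sets for some $r\geq d$, $\B$ is a finite family of $(r-1)$-sets, and every member of $\A$ contains at least $d$ members of $\B$.
Let $P_d(m)$ be the least value of $|\B|$ among all $d$-systems with $|\A|=m$, where $r$ is arbitrary.
Finding $P_d(m)$ is the \textit{partial shadow problem} of Bollob\'as and Eccles \cite{BE}.
The case $r=d$ is settled by the Kruskal--Katona theorem.
We will use the following result, which is \cite[Theorem 2]{Fi}.

\begin{theo}[Fitch]
There is a constant $\mu$, depending only on $d$, with the following property.
If $c_{d-1}>\dots>c_1>\mu$ are integers, then every $d$-system with $|\B|\leq\sum_{i=1}^{d-1}\binom{c_i}{i}$ satisfies $|\A|\leq\sum_{i=1}^{d-1}\binom{c_i}{i+1}$.
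\end{theo}

Given a $d$-system, attach hyperplanes of $K^r$ in general position to the elements of the ground set.
Members of $\A$ then give points and members of $\B$ give lines.
A general projection to $K^d$ turns these points into joints, so that
$$L_d(m)\leq P_d(m).$$
This observation is due to Chao and Yu, who suspected that the two problems have the same answer \cite[\S 1.4]{CY}.
In other words, an optimal configuration of joints should always be obtainable from hyperplanes and a projection.

Our first result is a new lower bound, together with a new family of optimal configurations.

\begin{theoA}
Suppose that $K$ has characteristic zero. Then, for all $m\geq 1$,
$$L_d(m)\geq\frac{(3d+2)m}{6}-\frac{m^2}{3(d+1)}.$$
Equality holds if $m=(d+1)(h+1)/2$ for a positive divisor $h$ of $d+1$.
\end{theoA}

This is strictly stronger than (\ref{cy}) whenever $d+1<m<\binom{d+2}{2}$, and it gives $L_d(m)=(\frac12+o(1))dm$ for $d<m=o(d^2)$; see Example \ref{compare}.
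The new configurations answer the question of Chao and Yu in the negative.

\begin{theoB}
Over every infinite field the following hold.
\begin{itemize}
\item[(i)] $L_3(6)<P_3(6)$.
\item[(ii)] For every $d\geq4$ there are infinitely many $m$ with $L_d(m)<P_d(m)$.
\item[(iii)] For every sufficiently large $d$ there is an $m$ with $P_d(m)\geq(1+10^{-4})L_d(m)$.
\end{itemize}
\end{theoB}

Thus equality cannot be restored by discarding small values of $m$ when $d\geq4$, nor by asking only for asymptotic equality uniformly in $d$.

The proof of Theorem \ref{thm1} does not use the polynomial method.
It rests on the radial isotropic position of Barthe \cite{Ba} and Forster \cite{Fo}.
Scalings of this kind were applied to Sylvester--Gallai problems by Dvir and Hu \cite{DH} and by Dvir, Garg, Oliveira and Solymosi \cite{DGOS}.
The closest argument is that of de Borbon and Panov \cite{BP}, who combine isotropic position with the Welch bound to obtain an inequality for stable weighted hyperplane arrangements.
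What we add is that the joint condition itself supplies admissible weights, and a truncation which handles the lines carrying only one joint.
Counting paths between sets, as we do in \S 2, goes back to Fitch \cite{Fi}.

\section{Proof of Theorem \ref{thm1}}
The first lemma is a limiting form of radial isotropic position \cite{Ba,DH}.
We include a proof.

\begin{lemma}\label{iso}
Let $v_1,\dots,v_N$ be nonzero vectors in $\CC^D$.
Let $I\subset\{1,\dots,N\}$ be a random set such that $(v_i)_{i\in I}$ is always a basis, and let $c_i$ be the probability that $i\in I$.
Then there are unit vectors $u_1,\dots,u_N\in\CC^D$ such that
\begin{itemize}
\item[(i)] $\sum_i c_i|\langle u,u_i\rangle|^2=1$ for every unit vector $u$;
\item[(ii)] $\operatorname{rank}(u_i)_{i\in S}\leq\operatorname{rank}(v_i)_{i\in S}$ for every $S\subset\{1,\dots,N\}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $T\in GL_D(\CC)$ put $\Phi(T)=\sum_i c_i\log|Tv_i|^2-\log|\det T|^2$.
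Applying Hadamard's inequality to $(Tv_i)_{i\in I}$ and averaging over $I$, we see that $\Phi$ is bounded below.

Fix $T$, and put $u_i=Tv_i/|Tv_i|$ and $G=\sum_i c_iu_iu_i^*-\mathrm{Id}$.
Consider
$$\varphi(t)=\Phi(e^{-tG/2}T)-\Phi(T)=\sum_i c_i\log\langle e^{-tG}u_i,u_i\rangle+t\operatorname{tr}G.$$
We have $\varphi'(0)=-\|G\|^2$, where $\|G\|^2=\operatorname{tr}G^2$.
The second derivative of each logarithm is the variance of a probability distribution on the eigenvalues of $G$.
Since $\sum c_i=D$, this gives $\varphi''\leq D\|G\|^2$.
Hence $\varphi(1/D)\leq-\|G\|^2/(2D)$.
It follows that $G\to0$ along any minimizing sequence for $\Phi$.
Pass to a subsequence on which all the $u_i$ converge.
The limits satisfy (i), and they satisfy (ii) because rank cannot increase in a limit.
\end{proof}

\begin{lemma}\label{plane}
Let $u_1,\dots,u_j$ be unit vectors spanning a space of dimension at most $2$, and put $\gamma_i=\sum_{k\neq i}|\langle u_i,u_k\rangle|^2$. Then
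$$\sum_{i=1}^j\min\Big\{\gamma_i,\frac32\Big\}\geq\frac32(j-2).$$
\end{lemma}
\begin{proof}
Let $S=\{i\mid\gamma_i<3/2\}$ and $s=|S|$.
The Hermitian matrix $G=\sum_{i\in S}u_iu_i^*$ has trace $s$ and rank at most $2$.
Therefore $\sum_{i,k\in S}|\langle u_i,u_k\rangle|^2=\operatorname{tr}G^2\geq s^2/2$, and $\sum_{i\in S}\gamma_i\geq s^2/2-s$.
The sum in the statement is thus at least
$$\frac32(j-s)+\frac{s^2}{2}-s=\frac32(j-2)+\frac{(s-2)(s-3)}{2}.$$
The last term is nonnegative since $s$ is an integer.
\end{proof}

Next we construct the optimal configurations.
The characteristic is arbitrary here.

\begin{lemma}\label{roots}
If $d+1=sh$ with positive integers $s,h$, and $m=(d+1)(h+1)/2$, then $L_d(m)\leq m(3d+1-h)/6$.
\end{lemma}
\begin{proof}
Put $n=h+1$ and consider the complete graph on $\mathbb{Z}/n$.
Give the edge $\{a,b\}$ the colour $a+b\in\mathbb{Z}/n$.
For every $c$, the edges of colours $c$ and $c+1$ form a spanning tree.
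Indeed, they form a connected graph because the reflections $x\mapsto c-x$ and $x\mapsto c+1-x$ compose to $x\mapsto x+1$.
These reflections have two fixed points in total, so there are $n-1$ edges.

Let $V=V_1\oplus\dots\oplus V_s$, where each $V_i$ is a copy of $\{x\in K^{\mathbb{Z}/n}\mid\sum_a x_a=0\}$.
Thus $\dim V=d+1$.
To each edge $\{a,b\}$ and each $i$ attach the point $[e_a-e_b]$ of $\mathbb{P}(V_i)\subset\mathbb{P}(V)$.
This gives $s\binom n2=m$ points.
We take the following lines.
\begin{itemize}
\item[(a)] For each $i$ and each triangle, the line through the three points of $\mathbb{P}(V_i)$ attached to its edges.
\item[(b)] For each $i<i'$ and each $c$, the lines joining a point of colour $c$ in $\mathbb{P}(V_i)$ to a point of colour $c$ or $c+1$ in $\mathbb{P}(V_{i'})$.
\end{itemize}
A point $p$ in $\mathbb{P}(V_i)$ lies on $h-1$ lines of type (a), and these span $\mathbb{P}(V_i)$.
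For each $i'\neq i$, the lines of type (b) join $p$ to the $h$ points of two consecutive colours in $\mathbb{P}(V_{i'})$.
These points come from a spanning tree, so they span $\mathbb{P}(V_{i'})$.
Altogether we have $h-1+(s-1)h=d$ lines through $p$ which span $\mathbb{P}(V)$.
If we choose the hyperplane at infinity to miss the $m$ points, then all of them are joints.
The number of lines is $m(h-1)/3+m(s-1)h/2=m(3d+1-h)/6$.
\end{proof}

\begin{theorem}\label{thm1}
Suppose that $K$ has characteristic zero. Then, for all $m\geq 1$,
$$L_d(m)\geq\frac{(3d+2)m}{6}-\frac{m^2}{3(d+1)}.$$
Equality holds if $m=(d+1)(h+1)/2$ for a positive divisor $h$ of $d+1$.
\end{theorem}
\begin{proof}
The second assertion follows from the first and Lemma \ref{roots}.
For the first, take $m$ joints of a set of lines.
The configuration is defined over a finitely generated field, so we may assume $K=\CC$.
Put $D=d+1$.

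Assign to each joint $d$ of the lines through it, with independent directions.
Let $J_\ell$ be the set of joints to which $\ell$ is assigned, and put $j_\ell=|J_\ell|$.
Discard the lines with $j_\ell=0$, and let $L$ be the number of those remaining.
Let $\sigma_q$ be the number of lines $\ell$ with $J_\ell=\{q\}$, and put
$$\sigma=\sum_q\sigma_q,\qquad X=\sum_{j_\ell\geq2}(j_\ell-2).$$
Since $\sum_\ell j_\ell=dm$, we have
\begin{equation}\label{count}
X-\sigma=dm-2L.
\end{equation}

On each line with $j_\ell=1$ mark an auxiliary point different from its joint.
Represent every joint and every auxiliary point $x$ by $(1,x)\in\CC^D$, giving them separate indices even if some coincide.
We form a random basis as follows.
Choose a joint $p$ uniformly.
On each line $\ell$ assigned to $p$, choose a uniform element of $J_\ell\setminus\{p\}$, or the auxiliary point if $j_\ell=1$.
Together with $p$, these points form a basis because the directions are independent.
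A joint $q$ belongs to this basis with probability
$$\frac1m\Big(1+\sum_{\ell:\ q\in J_\ell,\ j_\ell\geq2}\ \sum_{p\in J_\ell\setminus\{q\}}\frac1{j_\ell-1}\Big)=\frac{D-\sigma_q}{m}.$$

Let $u_q$ be the unit vectors given by Lemma \ref{iso}.
Apply Lemma \ref{iso}(i) with $u=u_p$, drop the terms of the auxiliary points, and sum over all joints $p$.
We obtain
$$\sum_{p,q}(D-\sigma_q)|\langle u_p,u_q\rangle|^2\leq m^2 .$$
The terms with $p=q$ contribute $Dm-\sigma$.

Let $j_\ell\geq2$, and for $q\in J_\ell$ put $\gamma_q=\sum_{p\in J_\ell\setminus\{q\}}|\langle u_p,u_q\rangle|^2$.
The vectors $u_q$ with $q\in J_\ell$ have rank at most $2$.
By Lemma \ref{plane}, the pairs of distinct elements of $J_\ell$ contribute
$$\sum_{q\in J_\ell}(D-\sigma_q)\gamma_q\geq\sum_{q\in J_\ell}(D-\sigma_q)\min\Big\{\gamma_q,\frac32\Big\}\geq\frac32D(j_\ell-2)-\frac32\sum_{q\in J_\ell}\sigma_q.$$
Two distinct joints lie on at most one line, and each joint belongs to exactly $d$ of the sets $J_\ell$.
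Hence
$$m^2\geq Dm-\sigma+\frac32DX-\frac32d\sigma\geq Dm+\frac32D(X-\sigma).$$
By (\ref{count}), this says that $2L\geq dm-\frac23(m^2/D-m)$, as required.
\end{proof}

\begin{exam}\label{compare}
Let $m=\binom{d+1+\theta}{d}$ with $0<\theta<1$.
Then (\ref{cy}) reads $L_d(m)\geq dm/(2+\theta)$.
The function $m/(d+1)=\prod_{i=2}^{d+1}(1+\theta/i)$ is convex in $\theta$, so it is at most $1+\theta d/2$.
The bound of Theorem \ref{thm1} is therefore at least $dm(3-\theta)/6$, which exceeds $dm/(2+\theta)$.

For $m>d$, take $m$ points in general position and join them along a graph with minimum degree $d$ and $\lceil dm/2\rceil$ edges.
This shows that $L_d(m)\leq\lceil dm/2\rceil$.
In characteristic zero we conclude that $L_d(m)=(\frac12+o(1))dm$ for $d<m=o(d^2)$.
At $m=\lfloor d^{3/2}\rfloor$, for instance, (\ref{cy}) gives only $(\frac25+o(1))dm$.
\end{exam}

\begin{exam}\label{hexagon}
For $d=3$ and $h=2$, Lemma \ref{roots} gives two skew lines with three points on each, and a hexagon passing alternately through these points.
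These $8$ lines have $6$ joints.
Five planes in general position give $10$ lines with $10$ joints, and deleting one line leaves $7$ joints.
Together with the tetrahedron and Theorem \ref{thm1}, this determines the following values in characteristic zero.
$$\begin{array}{c|ccccccc}
m&4&5&6&7&8&9&10\\ \hline
L_3(m)&6&8&8&9&10&10&10
\end{array}$$
\end{exam}

\section{Joints which do not come from set systems}
In this section we bound $P_d(m)$ from below.
Given a $d$-system, we fix for each $A\in\A$ exactly $d$ members of $\B$ contained in $A$, and call them the \textit{lines} of $A$.
Let $j(B)$ be the number of members of $\A$ having $B$ as a line.
We may assume that $j(B)\geq1$ for all $B\in\B$.

We write $A-b+x$ for $(A\setminus\{b\})\cup\{x\}$.
Two $r$-sets are \textit{adjacent} if they share exactly $r-1$ elements.
The following facts are immediate.
\begin{itemize}
\item[(F1)] Two distinct $(r-1)$-sets lie in at most one $r$-set.
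\item[(F2)] Two distinct nonadjacent $r$-sets have at most $4$ common neighbours.
\item[(F3)] If $b\neq b'$ lie in $A$ and $x,x'\notin A$, then $A-b+x$ and $A-b'+x'$ are adjacent if and only if $x=x'$.
\end{itemize}

\begin{proposition}\label{six}
We have $P_3(6)\geq9$.
\end{proposition}
\begin{proof}
Suppose that $|\A|=6$ and $|\B|\leq8$.
Since $\sum j(B)=18$, some $B$ is a line of three members $A_i=B+x_i$ ($i=1,2,3$).
Their other lines form a family $\mathcal{C}$ of six sets of the form $B-b+x_i$.
Hence $\B$ has at most one member $B'$ outside $\mathcal{C}\cup\{B\}$.

Let $A$ be one of the three remaining members of $\A$.
If $B\subset A$, then $A$ contains no member of $\mathcal{C}$ and has at most two lines, which is impossible.
So $B\not\subset A$, and $A$ has two lines in $\mathcal{C}$.
By (F1) they belong to different sets $A_i$ and $A_k$.
It follows that $A=B-b+x_i+x_k$, and that these lines are $B-b+x_i$ and $B-b+x_k$.
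No other member of $\mathcal{C}$ lies in $A$.
The third line of $A$ is therefore $B'$, and $B'=B-b-b'+x_i+x_k$ for some $b'\in B-b$.
Now $B'$ determines $\{i,k\}$ and $\{b,b'\}$.
This leaves at most two choices for $A$, a contradiction.
\end{proof}

\begin{proposition}\label{small}
If $d\geq70$ and $m\leq d^2/400$, then
$$P_d(m)\geq\frac{dm}{2}-\frac{5m^2}{16d}.$$
\end{proposition}
\begin{proof}
Take a $d$-system with $|\A|=m$.
Let $\sigma$ be the number of $B$ with $j(B)=1$, and put $X(\A)=\sum_B(j(B)-2)_+$, where $y_+=\max\{y,0\}$.
We use the same notation $X$ for subfamilies of $\A$.
As in (\ref{count}), it suffices to prove $X(\A)-\sigma\leq5m^2/(8d)$.

As long as some $(r+1)$-set $Z$ contains at least $4d/5$ of the remaining members of $\A$, delete all the remaining members contained in $Z$.
There are at most $5m/(4d)\leq d/320$ such steps.
Consider one step.
Only lines $B\subset Z$ are affected, and each of them lies in at most two deleted members.
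If $B$ is a line of exactly $b$ surviving members, then its contribution to $X$ drops by at most $b_+-(b-2)_+\leq b$.
A surviving member is not contained in $Z$, so it has at most one line inside $Z$.
Thus $X$ drops by at most the number of survivors.
If $\A'$ is the family left at the end, we get
$$X(\A)\leq X(\A')+\sum_{i\geq1}\Big(m-\frac{4di}{5}\Big)_+\leq X(\A')+\frac{5m^2}{8d}.$$

It remains to show $X(\A')\leq\sigma$.
Put $m'=|\A'|$, which we may assume positive, and let $j'$ be the function $j$ for $\A'$.
Call $(A,A',A'')\in(\A')^3$ a \textit{fork} at $A$ if $A'$ and $A''$ are distinct nonadjacent neighbours of $A$.
By (F2), there are at most $4m'^2\leq d^2m'/100$ forks.

Let $e_A$ be the number of lines of $A\in\A'$ with $j'\geq3$.
On each of these lines choose two other members of $\A'$.
By (F3), this gives at least $2e_A(e_A-1)$ forks at $A$.
By convexity the average $\bar e$ of the $e_A$ satisfies $2\bar e(\bar e-1)\leq d^2/100$.
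Hence
$$X(\A')\leq\sum_{A\in\A'} e_A\leq(1+0.071d)\,m'.$$

Let $u_A$ be the number of lines $A-b$ of $A\in\A'$ with $j'\geq2$.
On each of them choose another member $A-b+x_b$ of $\A'$.
Those with the same $x_b$ lie in a common $(r+1)$-set, so there are fewer than $4d/5$ of them.
By (F3) there are at least $u_A(u_A-4d/5)$ forks at $A$.
Therefore at most $m'/9$ members satisfy $u_A\geq9d/10$.
Every other member of $\A'$ has more than $d/10$ lines with $j'=1$.
Each deletion step affected at most one of these lines.
Thus
$$\sigma\geq\frac89\Big(\frac d{10}-\frac d{320}\Big)m'\geq0.086\,d\,m'.$$
For $d\geq70$ this is at least $X(\A')$.
\end{proof}

The next two results carry a difference between $L_{d-1}$ and $P_{d-1}$ to dimension $d$.

\begin{lemma}\label{lift}
Let $d\geq4$, $t\geq1$ and $M\geq dt$. Then
$$L_d\Big(\binom Md+t\Big)\leq\binom M{d-1}+L_{d-1}(t).$$
\end{lemma}
\begin{proof}
In a hyperplane $H\subset K^d$ take $L_{d-1}(t)$ lines having joints $p_1,\dots,p_t$ within $H$.
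Choose hyperplanes $H_1,\dots,H_M$ such that
\begin{itemize}
\item[(i)] any $d$ of $H,H_1,\dots,H_M$ have independent normal vectors;
\item[(ii)] each $p_i$ lies on exactly $d-1$ of the $H_k$;
\item[(iii)] no $d+1$ of the $H_k$ have a common point.
\end{itemize}
This can be done one hyperplane at a time.
We ask each new hyperplane to pass through at most one prescribed point $p_i$, to have a general normal vector, and to avoid the other $p_{i'}$ and all intersection points of $d$ earlier $H_k$.
None of these points is $p_i$, which lies on fewer than $d$ earlier $H_k$.

Add the $\binom M{d-1}$ lines cut out by the $H_k$.
They have $\binom Md$ joints, all different from the $p_i$.
By (i) and (ii), one of them passes through $p_i$ transversally to $H$.
So each $p_i$ is also a joint in $K^d$.
\end{proof}

\begin{proposition}\label{transfer}
Let $d\geq4$ and $t\geq1$. For all sufficiently large $M$,
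$$P_d\Big(\binom Md+t\Big)\geq\binom M{d-1}+P_{d-1}(t).$$
\end{proposition}
\begin{proof}
Put $a=P_{d-1}(t)-1$, and suppose that a $d$-system satisfies
$$|\A|=\binom Md+t,\qquad|\B|\leq\binom M{d-1}+a.$$
Fix $0<\varepsilon\leq1/(4d^2)$ so small that $\lambda=(1-\varepsilon)^{-d-1}$ satisfies $\lambda^d\leq1+1/(8d)$.
Asymptotic notation refers to $M\to\infty$, with constants depending only on $d$ and $t$.
\medskip

\noindent\textbf{[Step 1]}
We pass to a subfamily in which every line is used often.
For a fixed integer $\nu\geq1$ we have
$$\binom M{d-1}-\nu=\sum_{i=1}^{d-2}\binom{M-i}{d-i}+\binom{M-d+2-\nu}{1}.$$
By Fitch's theorem, for large $M$, a $d$-system with at most this many lines has at most
$$\binom Md-\nu(M-d+1)+\binom\nu2$$
members.

Repeatedly delete a member of $\B$ which is a line of fewer than $(1-\varepsilon)M$ remaining members of $\A$, together with those members.
Fix an integer $\kappa>a/\varepsilon$.
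After $\kappa$ deletions at least $\binom Md-\kappa(1-\varepsilon)M$ members would remain.
The bound above, with $\nu=\kappa-a$, allows only $\binom Md-(\kappa-a)M+O(1)$, which is smaller.
So the process stops earlier.
We obtain $\A_0\subset\A$ with $|\A_0|\geq\binom Md-O(M)$, such that every line of a member of $\A_0$ is a line of at least $(1-\varepsilon)M$ members of $\A_0$.
\medskip

\noindent\textbf{[Step 2]}
Let $Y(A)$ be the intersection of the lines of $A$.
We show that $Y(A)$ is the same for all $A\in\A_0$.

A \textit{path} is a sequence $A_0,\dots,A_d$ in $\A_0$ with $|A_0\setminus A_d|=d$ in which consecutive members have a common line.
Fix $A_0$ and build a path by exchanging, at each step, an element of $A_0$ for an element outside $A_0$.
At the $i$th step, $A_{i-1}$ has at least $d-i+1$ lines $A_{i-1}-x$ with $x\in A_0$.
Each of them is a line of at least $(1-\varepsilon)M-d$ members $A_{i-1}-x+y\in\A_0$ with $y\notin A_0$.
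Thus at least $d!\,((1-\varepsilon)M-d)^d$ paths start at $A_0$.

A path from $A$ to $A^*$ is determined by orderings of $A\setminus A^*$ and of $A^*\setminus A$, so there are at most $(d!)^2$ of them.
Call $A$ and $A^*$ \textit{partners} if there are more than $(1-1/d)(d!)^2$.
This relation is symmetric.
If it holds, then every $x\in A\setminus A^*$ is removed first in some path, so $A-x$ is a line of $A$.
Hence $Y(A)=A\cap A^*$, and likewise $Y(A^*)=A\cap A^*$.

If $A$ has $g$ partners, then
$$\Big(\frac gd+\Big(1-\frac1d\Big)|\A_0|\Big)(d!)^2\geq d!\,((1-\varepsilon)M-d)^d.$$
Since $|\A_0|=(1+o(1))M^d/d!$, we get $g\geq(1-d^2\varepsilon-o(1))|\A_0|>|\A_0|/2$.
So any two members of $\A_0$ have a common partner, and the claim follows.
\medskip

\noindent\textbf{[Step 3]}
Denote this common set by $Y$.
Consider the simplicial complex generated by the $d$-sets $A\setminus Y$ with $A\in\A_0$.
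Let $f_k$ be its number of faces with $k$ elements, let $W$ be its vertex set, and put $n=|W|$.
We show that $n=M$.

If $T$ is a face with $d-1$ elements, then $Y\cup T$ is a line of a member of $\A_0$.
Hence
\begin{equation}\label{faces}
f_d\geq\binom Md-O(M),\qquad f_{d-1}\leq\binom M{d-1}+a.
\end{equation}
In particular $n\geq M$.
For a face $U$ with $|U|<d$, let $\delta(U)$ be the number of vertices $x\notin U$ such that $U+x$ is a face.
Since $U$ lies in a face with $d-1$ elements, Step 1 gives $\delta(U)\geq(1-\varepsilon)M$.
Therefore $d!f_d\geq n((1-\varepsilon)M)^{d-1}$.
As $f_d\leq|\A|$, we get $n\leq\lambda(1-\varepsilon)M$ for large $M$.
Thus $s=n-M$ satisfies $0\leq s\leq M$.

Put $\beta(U)=n-|U|-\delta(U)$, the number of vertices $x$ for which $U+x$ is not a face.
If $U\subset T$, then $\beta(U)\leq\beta(T)$.
Let $\beta_k$ be the average of $\beta$ over the faces with $k$ elements.
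Summing over the pairs $U\subset T$ with $|U|=k$ and $|T|=k+1$, where $1\leq k\leq d-2$, we get
$$(1-\varepsilon)Mf_k\beta_k\leq(k+1)f_{k+1}\beta_{k+1}\leq nf_k\beta_{k+1}.$$
So $\beta_k\leq\lambda\beta_{k+1}$.
Also, by (\ref{faces}),
$$\beta_{d-1}=n-d+1-df_d/f_{d-1}\leq s+o(1).$$

Suppose $s\geq1$.
Then $\beta_k\leq(1+\frac1{4d})s$ for all $k\leq d-1$.
Since $(k+1)f_{k+1}=(n-k-\beta_k)f_k$, we have
$$(d-1)!\,f_{d-1}=n\prod_{k=1}^{d-2}(n-k-\beta_k)\geq(M+s)\prod_{k=1}^{d-2}\Big(M-k-\frac s{4d}\Big).$$
For large $M$ this gives
$$f_{d-1}\geq\binom M{d-1}\Big(1+\frac sM\Big)\Big(1-\frac s{4M}\Big)\geq\binom M{d-1}\Big(1+\frac1{2M}\Big),$$
contrary to (\ref{faces}).
Hence $n=M$.
\medskip

\noindent\textbf{[Step 4]}
Call a set \textit{standard} if it has the form $Y\cup S$ with $S\subset W$.
Since $f_{d-1}\geq df_d/(M-d+1)\geq\binom M{d-1}-O(1)$, the number $e$ of nonstandard members of $\B$ is $O(1)$.
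The union of two standard lines is standard.
So a nonstandard member of $\A$ has at least $d-1$ nonstandard lines, and by (F1) there are at most $\binom e2$ such members.
Moreover, a nonstandard $(r-1)$-set lies in at most one standard $r$-set.

Suppose that some standard $(r-1)$-set is missing from $\B$.
It lies in $M-d+1$ standard $r$-sets.
Any of these which belongs to $\A$ has a nonstandard line, so at most $e$ of them belong to $\A$.
Then
$$|\A|\leq\binom Md-(M-d+1)+e+\binom e2<\binom Md,$$
which is false.
Thus $\B$ contains all $\binom M{d-1}$ standard $(r-1)$-sets, and $e\leq a$.
But $\A$ has at least $t$ nonstandard members.
Any $t$ of them, with the nonstandard members of $\B$, form a $(d-1)$-system.
This gives $P_{d-1}(t)\leq a$, a contradiction.
\end{proof}

\begin{theorem}\label{thm2}
Over every infinite field the following hold.
\begin{itemize}
\item[(i)] $L_3(6)<P_3(6)$.
\item[(ii)] For every $d\geq4$ there are infinitely many $m$ with $L_d(m)<P_d(m)$.
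\item[(iii)] For every sufficiently large $d$ there is an $m$ with $P_d(m)\geq(1+10^{-4})L_d(m)$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Lemma \ref{roots} with $d=3$ and $h=2$ gives $L_3(6)\leq8$. Now apply Proposition \ref{six}.
\medskip

\noindent(ii) By (i) and induction on $d$, there is a $t$ with $L_{d-1}(t)<P_{d-1}(t)$.
Lemma \ref{lift} and Proposition \ref{transfer} give $L_d(m)<P_d(m)$ for $m=\binom Md+t$ and all large $M$.
\medskip

\noindent(iii) Put $h=\lfloor(d+1)/201\rfloor$, $d'=201h-1$ and $m=(d'+1)(h+1)/2$.
Then $0\leq d-d'\leq200$ and $m=(1+o(1))d^2/402$.
Place the configuration of Lemma \ref{roots} in $K^{d'}\subset K^d$, and add $d-d'$ lines through each of its $m$ joints in complementary directions.
We obtain
$$L_d(m)\leq\frac{m(3d'+1-h)}{6}+200m=dm\Big(\frac12-\frac1{3\cdot402}+o(1)\Big).$$
Since $m\leq d^2/400$ for large $d$, Proposition \ref{small} gives
$$P_d(m)\geq dm\Big(\frac12-\frac5{16\cdot402}-o(1)\Big).$$
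Hence $P_d(m)/L_d(m)\geq1+\frac1{9648}-o(1)$.
\end{proof}

\begin{exam}
Let $d=4$ and let $M$ be large.
Place the eight lines of Example \ref{hexagon} in a hyperplane, and choose $M$ further hyperplanes as in Lemma \ref{lift}.
We get $\binom M3+8$ lines with at least $\binom M4+6$ joints.
By Propositions \ref{six} and \ref{transfer}, every $4$-system with $|\A|=\binom M4+6$ has $|\B|\geq\binom M3+9$.
\end{exam}

\end{document}
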